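\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathscr O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
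\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator*{\E}{\mathbb E}

\title[Linear forms and a quadratic form]{A short proof of the prime number theorem\\ for linear forms and a quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Green and Sawhney, Achenjang and Woo obtained the Bateman--Horn asymptotic for any number of pairwise independent linear polynomials in two variables together with an imaginary quadratic norm form. We give a short proof of their theorem that uses neither concatenation theorems nor the Duke--Friedlander--Iwaniec sieve. The Type~II estimate comes from three applications of one Cauchy--Schwarz lemma, and Type~I information is needed only for polylogarithmic moduli. The proof also improves the error term by a factor of $\log\log X$.
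\end{abstract}
\maketitle

\section{Introduction}

How often do several polynomials take prime values at the same point? Bateman and Horn \cite{BH} predicted the answer in one variable, and their heuristic extends to several variables \cite[Appendix A]{DS}. For distinct irreducible $F_1,\dots,F_r\in\Z[x_1,\dots,x_n]$, the density of such points near $\mathbf x$ should be $\fS/\prod_i\log|F_i(\mathbf x)|$, where
\begin{equation}\label{eq:singular}
 \fS=\prod_p\fS_p,\qquad
 \fS_p=\frac{p^{-n}\,\#\{\mathbf x\in\F_p^n: F_1(\mathbf x)\cdots F_r(\mathbf x)\ne0\}}{(1-1/p)^{r}},
\end{equation}
and the primes are taken in increasing order.

For linear systems of finite complexity, this was proved by Green, Tao and Ziegler \cite{GT,GTZ}. Fouvry and Iwaniec \cite{FoI} treated the pair $x$, $x^2+y^2$, and Green and Sawhney \cite{GS} used Gowers norms to treat the triple $x$, $y$, $x^2+ny^2$. Achenjang and Woo \cite{AW} then extended the method of \cite{GS} to any number of linear polynomials, with applications to conic bundles and to ranks of elliptic curves. Our purpose is to give a simpler proof of their main theorem, in the following form.

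\begin{thma}\label{thm:main}
Let $k\ge1$, and let $L_1,\dots,L_k\in\Z[x,y]$ have degree one and pairwise linearly independent homogeneous parts. Let $\alpha$ be an algebraic integer generating an imaginary quadratic field $K$, and let $T_1,T_2\in\Z[t]$ have degree one and leading coefficients $t_1,t_2$. Put
\[
 Q(x,y)=N_{K/\Q}\bigl(T_1(x)+T_2(y)\alpha\bigr),\qquad
 \rho_Q=\frac{2\pi}{|t_1t_2|\,[\OO_K:\Z[\alpha]]\,|\disc K|^{1/2}},
\]
and let $\fS$ be the product \eqref{eq:singular} for $L_1,\dots,L_k,Q$. Then
\begin{equation}\label{eq:main}
 \sum_{\substack{x,y\in\Z,\ Q(x,y)\le X\\ Q(x,y)\text{ prime}}}\ \prod_{i=1}^k\Lambda(L_i(x,y))
 =\fS\,\frac{\rho_QX}{\log X}+O\Bigl(\frac{X\log\log X}{(\log X)^2}\Bigr).
\end{equation}
The same holds with $\fS$ truncated to the primes $p\le\exp((\log X)^{1/(10k)})$. If $\fS>0$, then $|L_1|,\dots,|L_k|$ and $Q$ are simultaneously prime at infinitely many points of $\Z^2$.
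\end{thma}

Here $\Lambda$ is the von Mangoldt function, with $\Lambda(-n)=\Lambda(n)$ and $\Lambda(0)=0$. The implied constant depends on $L_1,\dots,L_k,T_1,T_2,\alpha$ and is ineffective. This is \cite[Theorem A]{AW}, with $\log\log X$ in place of $(\log\log X)^2$.

The proof in \cite{AW} feeds two long-range estimates, of Type~I and Type~II, into the sieve of Duke, Friedlander and Iwaniec \cite{DFI}. Each estimate uses the quantitative concatenation theorem of Kuca and Kravitz--Kuca--Leng \cite{Kuca,KKL}, together with bounds for convolutions of measures. Other steps use the large sieve and a theorem on correlations of multiplicative functions. We need none of these. Apart from textbook facts, we quote Leng's bound for the Gowers norms of the rational primes, the prime ideal theorem, and the fundamental lemma of the sieve. The first two are also inputs to \cite{GS,AW}.

\begin{rem}
The framework is that of Green and Sawhney. From them we take the comparison with the Cram\'er model, the control of bilinear sums over $K$ by Gowers norms, the first differencing step in that control, the use of an upper bound sieve for balanced semiprimes, and the treatment of an exceptional zero. The Type~II range below is the one they reach for two linear forms. Replacing a norm by an arbitrary integer, at the cost of a divisor function, is the ``linearization'' of \cite{AW}.

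When one variable of the bilinear sum is very small, a direct appeal to the generalized von Neumann inequality suffices; see Frantzikinakis and Host \cite{FH} and Green and Peluse \cite{GP}. Our main contribution, Lemma~\ref{lem:bilinear}, reduces the whole range to that inequality. It is a direct proof of the one instance of the concatenation phenomenon \cite{TZ,PP} that the problem requires. Its averaging over short progressions is in the spirit of Varnavides \cite{Var}. The sieve identity we use is Ramar\'e's; see \cite[Chapter 17]{FI}.
\end{rem}

\section*{AI disclosure}
This paper was written by an AI system.

\section{Proof outline}

We view the sum in \eqref{eq:main} as a sum over prime elements $z$ of $\OO_K$ with $|z|\ll N\asymp X^{1/2}$. Replacing each $\Lambda$ by its Cram\'er model gives the main term, which is one application of the fundamental lemma (\S\ref{sec:main}). The difference is built from functions
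\[
 F(z)=f(\ell(z))\,g_1(z)\cdots g_t(z),
\]
where $\ell$ is linear, $f$ has small Gowers norms, and each $g_j$ is periodic in a direction on which $\ell$ does not vanish.

The key estimate concerns bilinear sums of $F(ab)$ with $U<|a|^2\le X^{1/2}/U$, where $U$ is a power of $\log X$. Cauchy--Schwarz leads to differences of $f$ along progressions $\{hq:h\le N/|q|\}$, whose steps $q$ are large and depend on one another. This is where \cite{GS,AW} use concatenation. We use instead the subprogressions $\{hrq:h\le H\}$, where $H$ is only a power of $\log X$, and average over the dilation $r$. We can then freeze the variables $h$ and treat them as small \emph{coefficients}, with the steps $rq$ as the \emph{variables}. After a second use of Cauchy--Schwarz just two steps remain, namely $r|a|^2$ and $r'\ell(ae)$, with $e$ a new free variable. Up to divisor functions and powers of $H$, they are independent and uniform at scale $N$. So we are left with an ordinary system of linear forms, and a third use of Cauchy--Schwarz finishes the estimate (\S\ref{sec:II}).

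With this range available, Ramar\'e's identity removes all prime factors of norm between $U$ and $X^{1/2}/U$ in one step, and M\"obius inversion removes the smaller ones. Only primes and products of two nearly equal primes survive. The fundamental lemma bounds the latter (\S\ref{sec:sieve}).

\section{Background and notation}

Throughout, $X$ is large, and implied constants may depend on the data of Theorem~\ref{thm:main}. A quantity is \emph{negligible} if it is $O_B((\log X)^{-B})$ for every $B$. We write $[H]=\{1,\dots,H\}$ and $P(y)=\prod_{p\le y}p$, and $\E$ denotes a uniform average. Choose an integer $N\asymp X^{1/2}$ such that $|L_i|\le N$ for all $i$ whenever $Q\le X$. The Cram\'er model is
\[
 \Lambda_w(n)=\one_{(n,P(w))=1}\prod_{p\le w}(1-1/p)^{-1},\qquad w=\exp\bigl((\log N)^{1/10}\bigr).
\]

Regard $\OO=\OO_K$ as a lattice in $\C$. Fraktur letters denote nonzero ideals, $\Nm$ is the ideal norm, $\Lambda_K$ is the von Mangoldt function on ideals, and $\chi$ is the quadratic character of $K$. Distinct points of $\fa$ are at least $(\Nm\fa)^{1/2}$ apart, so
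\begin{equation}\label{eq:packing}
 \#\{z\in\fa:0<|z|^2\le Y\}\ll Y/\Nm\fa .
\end{equation}
Ideals fall into finitely many similarity classes of lattices. Hence, uniformly in $\fa$ and $z_0$,
\begin{equation}\label{eq:lattice}
 \#\{z\in z_0+\fa:|z|^2\le Y\}=\frac{2\pi Y}{|\disc K|^{1/2}\Nm\fa}+O\bigl(1+(Y/\Nm\fa)^{1/2}\bigr).
\end{equation}

We identify $(x,y)$ with $z=T_1(x)+T_2(y)\alpha$. Then $\Z^2$ becomes a coset $\Gamma$ of the lattice $\Gamma_0=t_1\Z+t_2\alpha\Z$, and $Q(z)=|z|^2$. Let $m=[\OO:\Gamma_0]$, so that $m\OO\subset\Gamma_0$ and $m\rho_Q=2\pi|\disc K|^{-1/2}$. Write $L=L_1\cdots L_k$.

For finitely supported $f:\Z\to\R$ and $s\ge2$, the Gowers norm \cite{Gow} at scale $N$ is given by
\[
 \|f\|_{U^s}^{2^s}=N^{-s-1}\sum_{n\in\Z}\sum_{h\in\Z^s}\prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot h).
\]
It is unchanged if $f$ is transported by an injective affine map $\Z\to\Z$ and extended by zero.

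We now state the three quoted results. The first rests on the inverse theorem of Leng, Sah and Sawhney \cite{LSS}.

\begin{thm}[{Leng \cite[\S5]{Leng}; see also \cite[\S4]{GS}}]\label{thm:leng}
For each $s\ge2$, the norm $\|(\Lambda-\Lambda_w)\one_{[N]}\|_{U^s}$ is negligible.
\end{thm}

By symmetry and the triangle inequality, $[N]$ may be replaced here by $[-N,N]$.

\begin{thm}[{Fundamental lemma \cite[Theorem 18.11]{Kou}}]\label{thm:FL}
Let $\cA$ be a finite set with nonnegative weights and with a subset $\cA_p$ for each prime $p\le y$. Let $g$ be multiplicative, with $0\le g(p)\le\min(C/p,1-1/C)$, and let $Y>0$. For $d\mid P(y)$, write the weight of $\cA\cap\bigcap_{p\mid d}\cA_p$ as $g(d)Y+r_d$. Then, for $u\ge1$, the weight of $\cA\setminus\bigcup_p\cA_p$ is
\[
 \bigl(1+O_C(e^{-u})\bigr)\,Y\prod_{p\le y}(1-g(p))+O\Bigl(\sum_{d\mid P(y),\ d\le y^u}|r_d|\Bigr).
\]
\end{thm}

\begin{thm}[{Prime ideal theorem; see \cite[Chapter 5]{IK} and, for this form, \cite[Proposition 8.3]{GS}}]\label{thm:PIT}
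There is $c>0$ such that every ray class character $\psi$ of $K$ whose modulus has norm at most $e^{\sqrt{\log X}}$ satisfies
\[
 \sum_{\Nm\fa\le X}\Lambda_K(\fa)\psi(\fa)=X\one_{\psi\text{ principal}}-\frac{X^\beta}{\beta}\one_{\psi\text{ induced by }\psi_*}+O\bigl(Xe^{-c\sqrt{\log X}}\bigr).
\]
Here $\psi_*$ is a single primitive character, which depends on $X$ and need not exist. If it exists and has conductor $\ff$, then $1/2<\beta<1$ and $1-\beta\gg_\varepsilon(\Nm\ff)^{-\varepsilon}$ for every $\varepsilon>0$.
\end{thm}

\section{Decomposing the count}

Let $\sigma_p$ and $\sigma_p'$ be the proportions of $(x,y)\in\F_p^2$ with $Q\ne0$ and with $LQ\ne0$, respectively. Thus $\fS_p=\sigma_p'(1-1/p)^{-k-1}$. If some $\sigma'_p$ vanishes, then $\fS=0$, and every nonzero term of \eqref{eq:main} has $Q=p$ or some $|L_i|$ equal to a power of $p$. The sum is then $O(N(\log X)^{k+1})$ and the theorem holds. So we assume that all $\sigma_p'>0$.

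For $p\nmid m$ the map $\Gamma/p\Gamma_0\to\OO/p\OO$ is bijective, so $\sigma_p$ equals
\[
 \varphi_p:=p^{-2}|(\OO/p\OO)^\times|=(1-1/p)(1-\chi(p)/p).
\]
For large $p$, the $k$ lines $L_i=0$ in $\F_p^2$ are pairwise nonparallel. Moreover $Q$ has degree exactly two on each of them, because its quadratic part is definite over $\Q$. Therefore
\begin{equation}\label{eq:local}
 g(p):=1-\frac{\sigma_p'}{\sigma_p}=\frac kp+O(p^{-2}),\qquad \fS_p=1-\frac{\chi(p)}p+O(p^{-2}).
\end{equation}
Since $\sum_{p>y}\chi(p)/p\ll e^{-c\sqrt{\log y}}$, the product $\fS$ converges. Truncating it at $w$, or at $\exp((\log X)^{1/(10k)})$, changes it by a negligible amount.

Put $\Phi=\prod_i\Lambda(L_i)$ and $\Phi_w=\prod_i\Lambda_w(L_i)$ on $\Gamma$, and extend both by zero to $\OO$. They lie in $[0,(\log X)^k]$ when $|z|^2\le X$. The sum in \eqref{eq:main} is $M(X)+S(X)$, where
\[
 M(X)=\sum_{\substack{|z|^2\le X\\ |z|^2\text{ prime}}}\Phi_w(z),\qquad
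 S(X)=\sum_{\substack{|z|^2\le X\\ |z|^2\text{ prime}}}\bigl(\Phi(z)-\Phi_w(z)\bigr).
\]

\begin{prop}\label{prop:main}
We have $M(X)=\fS\rho_QX/\log X+O(X\log\log X/(\log X)^2)$.
\end{prop}

\begin{prop}\label{prop:error}
We have $S(X)\ll X\log\log X/(\log X)^2$.
\end{prop}

These two propositions give \eqref{eq:main}. The last assertion of Theorem~\ref{thm:main} follows, since the points at which some $|L_i|$ is a proper prime power contribute only $O(N^{3/2}(\log X)^{k})$.

\section{Analyzing the main term}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
In Theorem~\ref{thm:PIT}, let $q_*$ be the least positive integer in $\ff$ and put $\eta=X^{\beta-1}$. If $\psi_*$ does not exist, put $q_*=1$ and $\eta=0$. Then $\eta q_*^{-1/2}$ is negligible. Indeed, given $B$, either $q_*>(\log X)^{2B}$, or else $\Nm\ff\le(\log X)^{4B}$ and so $1-\beta\gg_B(\log X)^{-1/2}$.

Let $q$ be a positive integer with $q^2\le e^{\sqrt{\log X}}$, and let $z_0\in\OO$ be coprime to $q$. The elements $z\equiv z_0\pmod q$ generate the ideals of one ray class. Each ideal occurs $e_q$ times, where $e_q$ is the number of units congruent to $1$ modulo $q$. The ray class group has order $h_Ke_q|(\OO/q\OO)^\times|/|\OO^\times|$, where $h_K$ is the class number. Orthogonality of characters therefore gives
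\begin{equation}\label{eq:classes}
 \sum_{\substack{0<|z|^2\le X\\ z\equiv z_0\ (q)}}\Lambda_K((z))
 =\frac{|\OO^\times|}{h_K}\cdot\frac{X\bigl(1+O(\eta\one_{q_*\mid q})\bigr)}{q^2\prod_{p\mid q}\varphi_p}+O\bigl(Xe^{-c\sqrt{\log X}}\bigr).
\end{equation}
By the class number formula, $|\OO^\times|/h_K=m\rho_Q\prod_p(1-\chi(p)/p)$.

We sieve the set $\cA=\{z\in\Gamma:0<|z|^2\le X\}$, weighted by $\Lambda_K((z))$, by the conditions $p\mid L(z)$ for $p\le w$. Extend $g$ from \eqref{eq:local} multiplicatively and take $u=(\log X)^{1/10}$, so that $w^u\le\exp((\log X)^{1/5})$. Let $d\mid P(w)$ with $d\le w^u$, and put $q=md$. Since $q\OO\subset d\Gamma_0$, the set of $z\in\Gamma$ coprime to $q$ with $d\mid L(z)$ is a union of classes modulo $q\OO$. By the Chinese remainder theorem, its density in $\OO$ is $m^{-1}g(d)\prod_{p\mid q}\sigma_p$. The elements not coprime to $q$ have total weight $O((\log X)^2)$. Summing \eqref{eq:classes} over these classes, and recalling that $\sigma_p=\varphi_p$ for $p\nmid m$, we find that the points with $d\mid L(z)$ have weight $g(d)Y+r_d$, where
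\[
 Y=\rho_QX\prod_p\frac{\sigma_p}{1-1/p},\qquad
 r_d\ll\eta Xg(d)\one_{q_*\mid md}+d^2Xe^{-c\sqrt{\log X}}.
\]
If $q_*\mid md$ for some $d\mid P(w)$, then $d_*=q_*/(q_*,m)$ is squarefree and divides every such $d$. Hence
\[
 \sum_{d\mid P(w),\ q_*\mid md}g(d)\le g(d_*)\prod_{p\le w}(1+g(p))\ll q_*^{-1/2}(\log X)^k.
\]
It follows that $X^{-1}\sum_{d}|r_d|$ is negligible. Theorem~\ref{thm:FL} and \eqref{eq:local} now give
\begin{align}
 \sum_{z\in\cA}\Lambda_K((z))\Phi_w(z)
 &=Y\prod_{p\le w}\frac{1-g(p)}{(1-1/p)^k}+O\Bigl(\frac X{\log X}\Bigr)\notag\\
 &=\fS\rho_QX+O\Bigl(\frac X{\log X}\Bigr).\label{eq:weighted}
\end{align}

It remains to remove the weight. Terms with $|z|^2$ not prime, or with $|z|^2\le X(\log X)^{-k-2}$, contribute $O(X/\log X)$ to \eqref{eq:weighted} and $O(X/(\log X)^2)$ to $M(X)$. For all other terms, $\Lambda_K((z))=\log X+O(\log\log X)$. As $\Phi_w\ge0$, the proposition follows.
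\end{proof}

\section{Sieves and semiprimes}\label{sec:sieve}

A function $g$ on an abelian group \emph{has period $v$} if $g(x+v)=g(x)$ for all $x$.

\begin{defn}\label{def:product}
A function $f:\Z\to[-1,1]$, depending on $X$, is \emph{uniform} if it is supported on $|n|\ll N$ and $\|f\|_{U^s}$ is negligible for each $s\ge2$. A \emph{product function} is a function on $\OO$, supported on $|z|\ll N$, of the form
\[
 F(z)=f(\ell(z))\,g_1(z)\cdots g_t(z).
\]
Here $f$ is uniform, $\ell:\OO\to\Z$ is additive, and each $g_j:\OO\to[-1,1]$ has a period $v_j\in\OO$ with $\ell(v_j)\ne0$. The number $t\ge1$, the map $\ell$ and the periods $v_j$ do not depend on $X$.
\end{defn}

The next two estimates are proved in \S\ref{sec:I} and \S\ref{sec:II}. In both, $F$ is a product function, $C$ is fixed, and
\[
 U=(\log X)^C,\qquad V=X^{1/2}/U.
\]
The bounds do not depend on the choice of the functions $g_j$.

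\begin{prop}[Type I]\label{prop:I}
The quantity $X^{-1}\sum_{z\in\fd}F(z)$ is negligible, uniformly for $\Nm\fd\le U$.
\end{prop}

\begin{prop}[Type II]\label{prop:II}
Let $B>0$, and let $C$ be sufficiently large in terms of $B$ and $t$. Then, for all functions $\xi,\theta$ from ideals to $[-1,1]$,
\[
 \sum_{U<\Nm\fa\le V}\ \sum_{0\ne z\in\fa}\xi(\fa)\,\theta(z\fa^{-1})\,F(z)\ll X(\log X)^{-B}.
\]
\end{prop}

We also need to know that balanced semiprimes contribute little. Let $\cE$ be the set of $z\in\Gamma$ with $|z|^2\le X$ such that $(z)=\fp\fq$ for prime ideals with $V<\Nm\fp\le\Nm\fq$.

\begin{lemma}\label{lem:semi}
We have $\sum_{z\in\cE}(\Phi(z)+\Phi_w(z))\ll X\log\log X/(\log X)^2$.
\end{lemma}

\begin{proof}
Put $Z=X^{1/20}$ and let $y\in\{w,Z\}$. For $z\in\cE$, every prime factor of $Q(z)$ exceeds $V^{1/2}>Z$. Fix $\fp$ with $V<\Nm\fp\le X^{1/2}$, and put $Y=\rho_QX/\Nm\fp\gg X^{1/2}$. We sieve the points $z\in\Gamma\cap\fp$ with $|z|^2\le X$ by the conditions $p\mid LQ$ for $p\le y$ and $p\mid Q$ for $y<p\le Z$.

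If $d\mid P(Z)$, then $md$ is coprime to $\fp$. So each of the $d^2$ classes of $\Gamma$ modulo $d\Gamma_0$ meets $\fp$ in $m$ cosets of $md\fp$. By \eqref{eq:lattice}, it contains $Y/d^2+O(Y^{1/2})$ of our points. Theorem~\ref{thm:FL} with $u=1$ shows that the number of unsifted points is
\[
 \ll Y\prod_{p\le y}\sigma_p'\prod_{y<p\le Z}\sigma_p+Z^3Y^{1/2}\ll\frac{Y}{(\log X)(\log y)^k},
\]
by \eqref{eq:local}. Mertens' theorem for $K$ gives $\sum_{V<\Nm\fp\le X^{1/2}}1/\Nm\fp\ll\log\log X/\log X$. Hence
\[
 (\log y)^k\,\#\{z\in\cE:(L(z),P(y))=1\}\ll\frac{X\log\log X}{(\log X)^2}.
\]
The case $y=w$ bounds the sum of $\Phi_w$. The case $y=Z$ bounds the sum of $\Phi$, apart from the points at which some $|L_i|$ is a power of a prime $p\le Z$. There are only $O(NZ\log X)$ of those.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
We first pass to product functions. Choose linearly independent $v,v'\in\Gamma_0$ on which none of the homogeneous parts of the $L_i$ vanishes. Put $J=(\log X)^{k+2}$, and tile $\C$ by half-open parallelograms with sides of length $X^{1/2}/J$ parallel to $v$ and $v'$. Let $W$ be $\Phi-\Phi_w$ on the $O(J^2)$ tiles inside the disc $|z|^2\le X$, and zero elsewhere. These tiles miss $O(X/J)$ lattice points of the disc, so
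\[
 S(X)=\sum_{|z|^2\text{ prime}}W(z)+O\bigl(X/(\log X)^2\bigr).
\]

We claim that $W/(\log X)^k$ is a sum of $O(J^2)$ product functions. On $\Gamma$ we have
\[
 \Phi-\Phi_w=\sum_{j=1}^k(\Lambda-\Lambda_w)(L_j)\prod_{i<j}\Lambda_w(L_i)\prod_{i>j}\Lambda(L_i),
\]
and $mL_i=\ell_i+c_i$ with $\ell_i:\OO\to\Z$ additive and $c_i\in\Z$. Fix $j$ and a tile. If the $i$th factor is $\lambda(L_i)$, define $f_i(mn-c_i)=\lambda(n)/\log X$ for $|n|\le N$, and let $f_i$ vanish elsewhere. Then $f_j$ is uniform by Theorem~\ref{thm:leng}. For $i\ne j$, any nonzero vector in $\ker\ell_i$ is a period of $f_i\circ\ell_i$. The indicator of $\Gamma$ has period $v$, and the indicator of the tile is a product of two indicators of strips, with periods $v$ and $v'$. None of these periods lies in $\ker\ell_j$, which proves the claim.

So Propositions~\ref{prop:I} and~\ref{prop:II} apply to $W$. Fix $C\ge k+2$ so large that the Type~II sums of $W$ are $O(X/(\log X)^2)$.

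Let $I_y(\fn)$ be the indicator that $\fn$ has no prime factor of norm at most $y$. By M\"obius inversion,
\[
 \sum_{z\ne0}I_U((z))W(z)=\sum_\fd\mu(\fd)\sum_{0\ne z\in\fd}W(z),
\]
where $\fd$ runs over products of distinct primes of norm at most $U$. The $O(U)$ terms with $\Nm\fd\le U$ are covered by the Type~I estimate. Those with $U<\Nm\fd\le V$ form a Type~II sum with $\theta=1$. For the rest we use \eqref{eq:packing} and Rankin's bound
\[
 \sum_{\Nm\fd>V}\frac1{\Nm\fd}\le V^{-1/\log U}\prod_{\Nm\fp\le U}\Bigl(1+\frac e{\Nm\fp}\Bigr),
\]
whose right side is negligible. Thus $\sum_{z\ne0}I_U((z))W(z)\ll X/(\log X)^2$.

Let $\nu(\fn)$ count the distinct prime factors of $\fn$ with norm in $(U,V]$. Ramar\'e's identity is
\[
 I_V(\fn)=I_U(\fn)-\sum_{\substack{\fp\fb=\fn\\ U<\Nm\fp\le V}}\frac{I_U(\fb)}{1+\nu(\fb)}.
\]
It holds unless $\fp^2\mid\fn$ for some $\fp$ of norm exceeding $U$, because each of the $\nu(\fn)$ terms of the sum then equals $I_U(\fn)/\nu(\fn)$. For every $\fn$ the sum lies in $[0,1]$. By \eqref{eq:packing}, the identity fails at $\fn=(z)$ for only $O(X/U)$ points of the disc. When we sum against $W$, the last term is a Type~II sum. Therefore
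\[
 \sum_{z\ne0}I_V((z))W(z)\ll X/(\log X)^2.
\]
Since $V^3>X$, the ideals counted here have at most two prime factors. Up to $O(X^{1/2})$ points, which come from units and from primes of degree two or of norm at most $V$, this sum therefore runs over $\cE$ and the $z$ with $|z|^2$ prime. Lemma~\ref{lem:semi} completes the proof.
\end{proof}

\section{Type I estimates}\label{sec:I}

Both remaining propositions rest on the standard box norm inequality (compare \cite[Appendix B]{GT}), which we prove in the form we need. For finitely supported $f:\Z\to\R$ and integers $q_1,\dots,q_s$, put
\[
 \square_H(f;q_1,\dots,q_s)=\sum_{n\in\Z}\ \E_{h^0,h^1\in[H]^s}\ \prod_{\omega\in\{0,1\}^s}f\Bigl(n+\sum_{j=1}^sh_j^{\omega_j}q_j\Bigr).
\]
The summand for each $n$ is an average of squares, so it is nonnegative.

\begin{lemma}\label{lem:box}
Let $G$ be an abelian group and $\psi:G\to\Z$ a homomorphism. Let $P=(f\circ\psi)g_1\cdots g_s$, where $g_j:G\to[-1,1]$ has period $v_j$. Let $\Omega\subset G$ be a finite nonempty set containing $x-\sum_jh_jv_j$ whenever $P(x)\ne0$ and $h\in[H]^s$. If each fibre of $\psi$ contains at most $\varepsilon|\Omega|$ points of $\Omega$, then
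\[
 \Bigl|\frac1{|\Omega|}\sum_{x\in G}P(x)\Bigr|^{2^s}\le\varepsilon\,\square_H\bigl(f;\psi(v_1),\dots,\psi(v_s)\bigr).
\]
\end{lemma}

\begin{proof}
We have $\sum_{x\in G}P(x)=\sum_{x\in\Omega}\E_{h\in[H]^s}P(x+\sum_jh_jv_j)$. For fixed $x$, the factor $g_j$ does not depend on $h_j$. Apply Cauchy--Schwarz to duplicate $h_1$, which removes $g_1$. Then duplicate $h_2$, which removes both copies of $g_2$, and continue. This bounds the $2^s$th power of the inner average by the summand of $\square_H$ at $n=\psi(x)$. Now apply H\"older's inequality to the average over $x\in\Omega$.
\end{proof}

\begin{lemma}[Generalized von Neumann inequality]\label{lem:vN}
Let $P$ be as in Lemma~\ref{lem:box}, with $G=\Z^d$, $s\ge2$ and all $\psi(v_j)\ne0$. Suppose that $T\ge1$, that all $|v_j|\le T$, and that $P$ is supported on $|x|\le TN$. Then
\[
 \sum_xP(x)\ll_{d,s}(TN)^d\|f\|_{U^s}.
\]
\end{lemma}

\begin{proof}
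Apply Lemma~\ref{lem:box} with $H=N$, with $\Omega$ a cube of side $\asymp TN$, and with $\varepsilon\ll1/N$. Put $q_j=\psi(v_j)$, and let $\mu_j$ be the distribution of $(h_j^1-h_j^0)q_j$. Then $\mu_j\le1/N$ pointwise, and
\[
 \square_N(f;q_1,\dots,q_s)=\sum_{h\in\Z^s}\mu_1(h_1)\cdots\mu_s(h_s)\sum_n\prod_\omega f(n+\omega\cdot h).
\]
We replace the weights $\mu_j$ by the constant $1/N$, one at a time. To see that replacing $\mu_j$ cannot decrease the sum, choose $i\ne j$ and fix all variables except $n$ and $h_i$. For a suitable real function $\phi$, the sum over these two variables is $\sum_n(\E_{h\in[N]}\phi(n+hq_i))^2$ if $\mu_i$ has not yet been replaced, and $(\sum_n\phi(n))^2/N$ if it has. Both are nonnegative. Hence $\square_N(f;q_1,\dots,q_s)\le N\|f\|_{U^s}^{2^s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
The indicator of $\fd$ has period $(\Nm\fd)v_1$. Apply Lemma~\ref{lem:vN} to $F\one_\fd$ on $\OO\cong\Z^2$, with $s=t+1$ and $T\ll U$.
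\end{proof}

\section{Type II estimates}\label{sec:II}

We deduce Proposition~\ref{prop:II} from the following estimate for elements.

\begin{lemma}\label{lem:bilinear}
Let $F$ be a product function, let $H\le(\log X)^{O(1)}$ be a large integer, and suppose that $H^6\le A^2\le N/H$. Put $\cA=\{a\in\OO:A\le|a|<2A\}$. There is $\delta>0$, depending only on $t$, such that for all $\xi,\theta:\OO\to[-1,1]$,
\[
 \Sigma:=\sum_{a\in\cA}\sum_{b\in\OO}\xi(a)\theta(b)F(ab)\ll H^{-\delta}X\log X.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
We may restrict $\fa$ to one ideal class. Fix an integral ideal $\fc$ in the inverse class, and put $m'=\Nm\fc$. For each $\fa$ choose a generator $a$ of $\fa\fc$, so that $|a|^2=m'\Nm\fa$. The elements of $\fa$ are the numbers $z=ab/m'$ with $b\in m'\fc^{-1}\subset\OO$, and $z\fa^{-1}=b\fc/m'$ depends only on $b$. The restrictions on $a$ and $b$ can be absorbed into the coefficients.

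The function $F(z/m')$, extended by zero off $m'\OO$, is again a product function: dilate $f$ and the $g_j$ in the same way, and use the periods $m'v_j$. So the sum splits into $O(\log X)$ sums as in Lemma~\ref{lem:bilinear}, with $U\ll A^2\ll N/U$. Take $H=\lfloor U^{1/7}\rfloor$ and $C\ge7(B+2)/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
We use the notation of Definition~\ref{def:product}, and fix a nonzero $v_0\in\ker\ell$. We begin with two observations.

First, let $\gamma(a)$ be the largest positive integer dividing $\bar av_0$ in $\OO$. The kernel of $b\mapsto\ell(ab)$ on $\OO$ is generated by $\bar av_0/\gamma(a)$. So, for $a\in\cA$,
\begin{equation}\label{eq:fibre}
 b\mapsto\ell(ab)\ \text{ is $O(1+Y\gamma(a)/A)$-to-one on the disc } |b|\le Y.
\end{equation}
By \eqref{eq:packing}, the proportion of $a\in\cA$ with $\gamma(a)=j$ is $O(j^{-2})$. Hence $\E_{a\in\cA}\gamma(a)\ll\log X$, and the proportion with $\gamma(a)>H$ is $O(1/H)$.

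Second, for nonzero $d_1,\dots,d_s\in\OO$ and uniformly random $h^0,h^1\in[H]^s$,
\begin{equation}\label{eq:distinct}
 \text{the $2^s$ sums $\textstyle\sum_jh_j^{\omega_j}d_j$ are distinct with probability $1-O_s(1/H)$.}
\end{equation}
Indeed, an equality between two of the sums determines one variable in terms of the others.

Below, $a$ and $a'$ range over $\cA$, and $r$ and $r'$ range over $[R]$, where $R=\lfloor N/(A^2H)\rfloor\ge1$.

\medskip
\noindent\emph{Step 1: removing the functions $g_j$.}
Only $|b|\ll N/A$ contribute to $\Sigma$. By Cauchy--Schwarz in $b$,
\[
 (\Sigma/N^2)^2\ll\E_{a,a'}|\cT(a,a')|,\qquad \cT(a,a')=(A/N)^2\sum_bF(ab)F(a'b).
\]
We apply Lemma~\ref{lem:box} on $G=\OO$ with $\psi(b)=\ell(ab)$. The factor $g_j(ab)$ has period $r\bar av_j$, for $1\le j\le t$. The $t+1$ factors of $F(a'b)$ have periods $r'\overline{a'}v_j$, for $0\le j\le t$. As $HRA\le N/A$, we may take $\Omega$ to be a disc of radius $\asymp N/A$. Then \eqref{eq:fibre} allows $\varepsilon\ll\gamma(a)/N$. With $s=2t+1$, we obtain
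\[
 |\cT(a,a')|^{2^s}\ll\gamma(a)\Delta,\qquad
 \Delta=\frac1N\,\square_H\Bigl(f;\ \bigl(r|a|^2\ell(v_j)\bigr)_{j=1}^t,\ \bigl(r'\ell(a\overline{a'}v_j)\bigr)_{j=0}^t\Bigr).
\]
Take square roots and average over $a,a',r,r'$. By H\"older and Cauchy--Schwarz,
\begin{equation}\label{eq:step1}
 (\Sigma/N^2)^{2^{s+1}}\ll\bigl(\E\gamma(a)\bigr)\bigl(\E\Delta\bigr)\ll(\log X)\,\E\Delta.
\end{equation}

Now expand $\square_H$ and move the average over its variables $h^0,h^1$ to the outside. Apply \eqref{eq:distinct} to $\ell(v_1),\dots,\ell(v_t)$, and separately to $v_0,\dots,v_t$. Each sum over $n$ is $O(N)$, so the degenerate choices of $h^0,h^1$ contribute $O(1/H)$. Writing $y=\overline{a'}$, we conclude that
\begin{equation}\label{eq:Xi}
 \E\Delta\ll\frac1H+\E_{a,r,r'}|\Xi|,\qquad
 \Xi=\frac1{NA^2}\sum_{n\in\Z}\sum_{y\in\cA}\ \prod_{i=1}^u\phi\bigl(n+r'\ell(ay\lambda_i)\bigr),
\end{equation}
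where
\[
 \phi(n)=\prod_{c\in\cC}f(n+cr|a|^2).
\]
Here $\cC$ is some set of $2^t$ integers, $u=2^{t+1}$, and $\lambda_1,\dots,\lambda_u\in\OO$ are distinct. All the $c$ and $\lambda_i$ have size $O(H)$ and are independent of $a,r,r'$. In particular $\phi$ is supported on $|n|\ll N$. By shifting $n$, we may assume that $\lambda_1=0$.

\medskip
\noindent\emph{Step 2: reducing to two common differences.}
Fix $a,r,r'$. Let $e\in\OO$ satisfy $|e|\le A/H^2$, and put
\[
 q=r|a|^2,\qquad q'=r'\ell(ae),\qquad\text{so that}\quad q\ll N/H,\quad q'\ll N/H^3.
\]
We apply Lemma~\ref{lem:box} to $\Xi$ on $G=\Z\times\OO$, with $\psi(n,y)=n$ and with $\phi$ in the role of $f$. The cutoff $\one_\cA(y)$ has period $(q',0)$. For $i\ge2$, the $i$th factor has period
\[
 \bigl(|\lambda_i|^2q',\ -\overline{\lambda_i}\,e\bigr),
 \qquad\text{because}\quad r'\ell\bigl(a\overline{\lambda_i}e\lambda_i\bigr)=|\lambda_i|^2q'.
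\]
Multiplied by $H$, these periods have first coordinate $O(N)$ and second coordinate $O(A)$. So we may take $\Omega$ to be the product of an interval of length $\asymp N$ and a disc of radius $\asymp A$, with $\varepsilon\ll1/N$. This gives
\[
 |\Xi|^{2^u}\ll\frac1N\,\square_H\bigl(\phi;\ q',|\lambda_2|^2q',\dots,|\lambda_u|^2q'\bigr).
\]
Average over $a,r,r',e$, expand $\square_H$ as before, and apply \eqref{eq:distinct} to $1,|\lambda_2|^2,\dots,|\lambda_u|^2$. For some set $\cC'$ of $2^u$ integers of size $O(H^3)$, we get
\begin{equation}\label{eq:step2}
 \Bigl(\E_{a,r,r'}|\Xi|\Bigr)^{2^u}\ll\frac1H+\E_{a,r,r',e}\Psi\bigl(r|a|^2,\,r'\ell(ae)\bigr),
\end{equation}
where
\[
 \Psi(q,q')=\frac1N\Bigl|\sum_n\prod_{(c,c')\in\cC\times\cC'}f(n+cq+c'q')\Bigr|\ll1.
\]

\medskip
\noindent\emph{Step 3: freeing the common differences.}
We first let $(q,q')$ run over all integer pairs in a square $|q|,|q'|\ll N$ that contains the pairs above, and claim that
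\begin{equation}\label{eq:free}
 N^{-2}\sum_{q,q'}\Psi(q,q')\quad\text{is negligible.}
\end{equation}
Remove the absolute value by a sign depending on $(q,q')$, taken to be zero outside the square. We then have a sum over $(n,q,q')\in\Z^3$. Single out one pair $(c_0,c_0')\in\cC\times\cC'$ and put $\psi=n+c_0q+c_0'q'$. The sign has period $(1,0,0)$, at which $\psi=1$. For any other pair $(c,c')$, put $(j,j')=(c_0-c,c_0'-c')$. The corresponding factor has period $(-cj-c'j',j,j')$, at which $\psi=j^2+j'^2\ne0$. So Lemma~\ref{lem:vN} applies with $T\ll H^6$, and \eqref{eq:free} follows because $f$ is uniform.

It remains to compare the two averages. There are $\asymp A^2R^2(A/H^2)^2\asymp N^2/H^6$ tuples $(a,r,r',e)$. Discard those with $\gamma(a)>H$, a proportion $O(1/H)$. For each remaining $a$, the map $e\mapsto\ell(ae)$ is $O(1)$-to-one on the range of $e$, by \eqref{eq:fibre}. Since $A/H^2\ge H$, the tuples with $\ell(ae)=0$ then form a proportion $O(1/H)$, and we discard these too.

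A given pair $(q,q')$ arises from $O(\tau(q)^2\tau(|q'|))$ of the remaining tuples, where $\tau$ is the divisor function. Indeed, we choose $r\mid q$, then one of the $O(\tau(q))$ elements $a$ of norm $q/r$, then $r'\mid q'$, and finally one of $O(1)$ values of $e$. Cauchy--Schwarz and the standard moment bounds for $\tau$ give
\[
 \E_{a,r,r',e}\Psi\bigl(r|a|^2,\,r'\ell(ae)\bigr)\ll\frac1H+H^6(\log X)^{9}\Bigl(N^{-2}\sum_{q,q'}\Psi(q,q')\Bigr)^{1/2}\ll\frac1H,
\]
by \eqref{eq:free}. Combining this with \eqref{eq:step1}, \eqref{eq:Xi} and \eqref{eq:step2}, we obtain $(\Sigma/N^2)^{2^{s+1}}\ll H^{-1/2^u}\log X$. This proves the lemma with $\delta=2^{-s-u-1}$, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
In \cite[Lemma 7.3]{AW}, a convolution of uniform measures on three progressions of length about $X^{1/2}/D$ is asserted to have squared $\ell^2$-norm $O(X^{-1/2})$ on average, for moduli of norm $D$ nearly as large as $X^{1/2}$. Such a convolution is supported on $O((X^{1/2}/D)^3)$ points, so the bound as stated requires $D\ll X^{1/3}$. The proof above does not meet this restriction, because it averages over the common differences instead of convolving the progressions.
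\end{rem}

\begin{thebibliography}{GTZ12}

\bibitem[AW26]{AW} N.~Achenjang and K.~Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.

\bibitem[BH62]{BH} P.~T. Bateman and R.~A. Horn, \emph{A heuristic asymptotic formula concerning the distribution of prime numbers}, Math. Comp. \textbf{16} (1962), 363--367.

\bibitem[DS19]{DS} K.~Destagnol and E.~Sofos, \emph{Rational points and prime values of polynomials in moderately many variables}, Bull. Sci. Math. \textbf{156} (2019), 102794.

\bibitem[DFI95]{DFI} W.~Duke, J.~B. Friedlander and H.~Iwaniec, \emph{Equidistribution of roots of a quadratic congruence to prime moduli}, Ann. of Math. (2) \textbf{141} (1995), 423--441.

\bibitem[FI97]{FoI} \'E.~Fouvry and H.~Iwaniec, \emph{Gaussian primes}, Acta Arith. \textbf{79} (1997), 249--287.

\bibitem[FH17]{FH} N.~Frantzikinakis and B.~Host, \emph{Higher order Fourier analysis of multiplicative functions and applications}, J. Amer. Math. Soc. \textbf{30} (2017), 67--157.

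\bibitem[FI10]{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem[Gow01]{Gow} W.~T. Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem[GP26]{GP} B.~Green and S.~Peluse, \emph{Sums of four squares of primes}, arXiv:2612.18845.

\bibitem[GS24]{GS} B.~Green and M.~Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.

\bibitem[GT10]{GT} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem[GTZ12]{GTZ} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. (2) \textbf{176} (2012), 1231--1372.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Kou19]{Kou} D.~Koukoulopoulos, \emph{The Distribution of Prime Numbers}, Grad. Stud. Math. 203, Amer. Math. Soc., 2019.

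\bibitem[KKL26]{KKL} N.~Kravitz, B.~Kuca and J.~Leng, \emph{Quantitative concatenation for polynomial box norms}, Adv. Math. \textbf{489} (2026), 110820.

\bibitem[Kuc24]{Kuca} B.~Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, Adv. Math. \textbf{448} (2024), 109700.

\bibitem[Len23]{Leng} J.~Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.

\bibitem[LSS24]{LSS} J.~Leng, A.~Sah and M.~Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17994.

\bibitem[PP24]{PP} S.~Peluse and S.~Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024), 865--903.

\bibitem[TZ16]{TZ} T.~Tao and T.~Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No.~13.

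\bibitem[Var59]{Var} P.~Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\end{thebibliography}

\end{document}
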